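\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Der}{\mathfrak{D}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Local relations for the $S$-polynomial]{Local relations for the $S$-polynomial and non-classicality of virtual spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

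\begin{abstract}
We prove the conjecture of McPhail-Snyder and Miller that the $S$-polynomial of virtual graphs has additional local relations exactly at squares of integers.
We compute the Gram determinant for any number of boundary edges, and we show that at each square, including $0$, one explicit relation generates all the others.
We also sharpen their criterion $R^F\neq R^S$ for non-classicality of virtual spatial graphs.
For a connected bridgeless graph, the second-order term of $R^S-R^F$ at $q=-1$ is, up to sign, a sum of squares of intersection numbers, and this gives a converse to the criterion up to crossing changes and forbidden moves.
The universal local extension of the Yamada polynomial gives a strictly stronger criterion and bounds the virtual genus.
\end{abstract}

\maketitle

\section{Introduction}

A graph polynomial defined by local rules may satisfy further local rules at special values of its parameter.
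These are the negligible elements of the associated diagram category.
For the chromatic and flow polynomials of planar graphs, Fendley and Krushkal \cite{FK} obtained such rules from Jones-Wenzl projectors at roots of unity.

In \cite{MM}, McPhail-Snyder and Miller extend the planar flow polynomial to an invariant $S_G(Q)$ of virtual graphs, that is, of oriented ribbon graphs.
They conjecture that its pairing on graphs with $n$ boundary edges degenerates exactly at $Q=1^2,2^2,\dots,(n-1)^2$, and also at $Q=0$ if $n\geq3$.
They confirm this by computation for $n\leq 6$, and they find one relation at each of $Q=1^2,\dots,7^2$.
In this paper we prove the conjecture for all $n$, find the multiplicity of every root of the Gram determinant, and determine all of the relations.

The main application of the $S$-polynomial in \cite{MM} is an extension $R^S$ of the Yamada polynomial \cite{Yamada} to virtual spatial graphs.
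If it differs from the extension $R^F$ of Fleming and Mellor \cite{FM}, then the graph is not classical \cite[Theorem~8.3]{MM}.
This leaves the question of which graphs the test detects.
We show that it detects every connected bridgeless graph, and every link, in which two cycles have nonzero intersection number.
We also describe the strongest test that any local extension of the Yamada polynomial can provide.

Several of our tools come from earlier work.
At nonzero squares we follow the approach of Razmyslov \cite{Razmyslov} and Procesi \cite{Procesi} to trace identities, which treats relations as ideals in the group algebra of a symmetric group.
The connection between derangements and the adjoint representation of $\mathfrak{sl}(N)$ is studied by Benkart and Doty \cite{BD}.
The relation that turns out to be the generator at $Q=0$ appears in \cite{AK} and \cite{MM}, and Mannens and Nederlof \cite{MN} prove a closely related reduction to noncrossing partitions for counting forests.
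Deng, Jin, and Kauffman \cite{DJK} define a two-variable Yamada polynomial by counting boundary components, and Miller \cite{Miller} has announced multivariable versions arising from symmetric Frobenius algebras.
The use of one variable for each genus is taken from the surface Tutte polynomial of \cite{GKRV}.

All surfaces below are compact and oriented, and $[n]=\{1,\dots,n\}$.

\subsection{Overview}
Section~\ref{sec:S} recalls the $S$-polynomial category and gives a basis in which its pairing is monomial.
In Section~\ref{sec:relations} we compute the Gram determinant (Theorem~\ref{thm:det}), find the generating relations (Theorem~\ref{thm:generators}), and deduce the conjecture (Corollary~\ref{cor:conjecture}).
Section~\ref{sec:BR} extends the rank calculation to a two-parameter family containing both the flow polynomial and the $S$-polynomial.

Section~\ref{sec:yamada} concerns virtual spatial graphs.
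The universal extension and its genus bound are in Section~\ref{sec:universal}.
The formula for $R^S-R^F$ near $q=-1$ and the resulting converse (Theorems~\ref{thm:expansion} and~\ref{thm:converse}) are in Section~\ref{sec:intersection}.

\section{Virtual graphs and the $S$-polynomial}
\label{sec:S}

In this section we fix notation and prove two lemmas about the pairing.

\subsection{The $S$-polynomial category}
A \emph{virtual graph} $G$ is a finite graph with a cyclic order, or \emph{rotation}, of the half-edges at each vertex.
It thickens to a surface with total genus $g(G)$ and $b_0(\partial G)$ boundary circles.
Euler's formula gives
\begin{equation}\label{eq:euler}
 b_1(G)-g(G)=\tfrac12\bigl(\abs{E(G)}-\abs{V(G)}+b_0(\partial G)\bigr),
 \qquad b_1(G)-2g(G)=b_0(\partial G)-b_0(G).
\end{equation}
The flow polynomial and the $S$-polynomial are
\[
 F_G(Q)=\sum_{T\subset E(G)}(-1)^{\abs T}Q^{b_1(G-T)},\qquad
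 S_G(Q)=\sum_{T\subset E(G)}(-1)^{\abs T}Q^{b_1(G-T)-g(G-T)}.
\]
They agree when $g(G)=0$.
They also agree at $Q=0$, where only forests contribute to either sum.

A virtual graph \emph{with legs $I$} has boundary edges, called legs, labeled by the finite set $I$.
Graphs are taken up to edge subdivision, so we may assume that each leg ends at an internal vertex.

\begin{definition}
Let $W_I$ be the $\Z[Q]$-module spanned by virtual graphs with legs $I$, modulo the following relations.
\begin{enumerate}
\item[(R1)] $[G]=[G/e]-[G-e]$ if $e$ is an internal edge that is not a loop.
\item[(R2)] Isolated vertices may be erased, and a graph with an internal vertex of degree $1$ is zero.
\item[(R3)] $[G]=Q[G/e]-[G-e]$ if $e$ is a loop.
Here $G/e$ is obtained by removing $e$ and splitting its vertex in two, one for each of the intervals into which $e$ cuts the rotation.
\end{enumerate}
We write $W_n=W_{[n]}$, and we write $W_n^Q$ for its specialization at a complex number $Q$.
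\end{definition}

The $S$-polynomial satisfies these relations \cite[Theorems~6.6 and~6.10]{MM}.
For a permutation $\sigma$ of $I$, let $c(\sigma)$ be its number of cycles.
Let $v_\sigma\in W_I$ be the graph that has no internal edges and has one vertex for each cycle, with that cycle as its rotation.
It is zero if $\sigma$ has a fixed point.
The remaining $v_\sigma$ span $W_I$, since the relations eliminate internal edges, and they are independent over $\C(Q)$ by \cite[Lemma~6.11]{MM}.
Hence $W_n$ is free on the set $\Der_n\subset\Sy_n$ of derangements.
After extending scalars it is the space $\mathsf S^Q([n],[0])$ of \cite{MM}.

Let $\overline H$ be $H$ with every rotation reversed.
Gluing legs with equal labels defines a symmetric pairing $\langle G,H\rangle=S_{G\cup\overline H}(Q)$, with Gramian
\[
 \Gamma_n=\bigl(\langle v_\sigma,v_\tau\rangle\bigr)_{\sigma,\tau\in\Der_n}.
\]
Here $\Gamma_0=(1)$ and $\Gamma_1$ is the empty matrix.

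\begin{definition}
A \emph{local relation} at $Q\in\C$ is an element of the radical of the pairing on some $W_n^Q$.
A \emph{consequence} of $r\in W_m^Q$ is a linear combination of elements obtained by gluing the legs of $r$ to $m$ of the legs of a virtual graph.
\end{definition}

The consequences of $r$ form the tensor ideal generated by $r$.
If $r$ is a local relation, then so is each of its consequences.

\subsection{Solid edges}
A graph with a \emph{solid edge} stands for the sum of the graph with that edge and the graph with that edge deleted.
By (R1) and (R3), a solid internal edge may be contracted, with a factor of $Q$ if it is a loop and $1$ otherwise.
To allow solid legs we work in the orthogonal direct sum
\[
 \widehat W_n=\bigoplus_{I\subset[n]}W_I .
\]
For $\sigma\in\Sy_n$, let $w_\sigma\in\widehat W_n$ be the graph defining $v_\sigma$ with all of its legs made solid.
Thus $w_\sigma=\sum_{I\subset[n]}v_{\sigma|I}$, where $\sigma|I$ is obtained by erasing the letters outside $I$ from the cycles of $\sigma$.

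\begin{lemma}\label{lem:solid}
The $w_\sigma$ form a basis of $\widehat W_n$, related to the union of the derangement bases of the $W_I$ by a unitriangular integer matrix.
Moreover,
\[
 \langle w_\sigma,w_\tau\rangle=Q^{(n-c(\sigma)-c(\tau)+c(\sigma\tau^{-1}))/2}.
\]
\end{lemma}
\begin{proof}
A permutation of $[n]$ is the same thing as a derangement of a subset, namely its support.
The term $v_{\sigma|I}$ vanishes unless $I$ lies in the support of $\sigma$.
So $w_\sigma$ is the basis vector corresponding to $\sigma$ plus basis vectors with smaller support.

Let $K$ be the closed graph obtained by gluing the graph of $\sigma$ to the reverse of the graph of $\tau$.
By M\"obius inversion of the state sum,
\[
 \langle w_\sigma,w_\tau\rangle=\sum_{T\subset E(K)}S_{K-T}(Q)=Q^{b_1(K)-g(K)}.
\]
The graph $K$ has $n$ edges, $c(\sigma)+c(\tau)$ vertices, and $c(\sigma\tau^{-1})$ boundary circles, so \eqref{eq:euler} gives the formula.
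\end{proof}

\subsection{Planar diagrams}
Call a loop \emph{trivial} if its half-edges are adjacent in the rotation.
By (R2) and (R3), such a loop may be removed at the cost of a factor $Q-1$.
We refer to this rule together with (R1) and (R2) as the \emph{planar relations}.

A permutation is \emph{noncrossing} if its cycles are increasing and form a noncrossing partition.
There are $\Cat_n=\binom{2n}{n}-\binom{2n}{n-1}$ of these.
Let $P_n\subset W_n$ be the span of the $v_\sigma$ with $\sigma$ a noncrossing derangement.

\begin{lemma}\label{lem:planar}
A graph drawn without crossings in a disk, with its $n$ legs in order on the boundary, reduces to an element of $P_n$ by the planar relations.
The Gram determinant of $P_n$ does not vanish at $Q=0$.
\end{lemma}
\begin{proof}
Relation (R1) preserves planarity and lowers the number of internal edges.
If all internal edges are loops, then an innermost one is trivial.
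The first claim follows by induction.

If $\sigma$ is noncrossing then so is $\sigma|I$.
Thus Lemma~\ref{lem:solid} restricts to noncrossing permutations, and the Gram determinant of $P_n$ divides that of the noncrossing $w_\sigma$.
We show that the latter is nonzero at $Q=0$ for $n\geq1$.

Put $Q=t^2$.
Taking the boundary of the thickened graph is a bijection from noncrossing permutations to planar matchings of $2n$ points, and $c(\sigma\tau^{-1})$ counts the loops formed by two such matchings.
The meander determinant formula of Di~Francesco, Golinelli, and Guitter \cite{DGG} therefore says that, over noncrossing $\sigma$ and $\tau$,
\[
 \det\bigl(t^{c(\sigma\tau^{-1})}\bigr)=\prod_{m=1}^n\Delta_m(t)^{\beta_m-2\beta_{m+1}+\beta_{m+2}},
 \qquad \beta_m=\binom{2n}{n-m},
\]
where $\Delta_0=1$, $\Delta_1=t$, and $\Delta_{m+1}=t\Delta_m-\Delta_{m-1}$.
At $t=0$, the polynomial $\Delta_m$ has a simple zero if $m$ is odd and is nonzero if $m$ is even.
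Since $\beta_0-2\beta_1+2\beta_2-\cdots=0$, the determinant vanishes to order
\[
 \beta_1-2\beta_2+2\beta_3-\cdots=\beta_0-\beta_1=\Cat_n.
\]
The Gram determinant of the $w_\sigma$ is this determinant times $\prod_\sigma t^{n-2c(\sigma)}$.
By the symmetry of the Narayana numbers, a noncrossing partition has $(n+1)/2$ blocks on average.
So this last factor is $t^{-\Cat_n}$, which cancels the zero exactly.
\end{proof}

\section{Local relations for the $S$-polynomial}
\label{sec:relations}

For a partition $\lambda\vdash n$, let $d_\lambda$ be the dimension of the corresponding irreducible representation of $\Sy_n$.
By a theorem of Jucys \cite{Jucys}, the central element $\sum_\pi t^{c(\pi)}\pi$ acts on this representation by the scalar
\[
 p_\lambda(t)=\prod_{(i,j)\in\lambda}(t+j-i).
\]
Multiplication by this element on the group algebra has matrix $\Omega_n(t)=(t^{c(\sigma\tau^{-1})})_{\sigma,\tau\in\Sy_n}$.
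Hence a change of basis that does not depend on $t$ makes $\Omega_n(t)$ diagonal, with $p_\lambda(t)$ repeated $d_\lambda^2$ times.

\subsection{The Gram determinant}
For positive integers $N$ and $s$, define
\[
 e_{N,s}(n)=\sum_{k=0}^n(-1)^{n-k}\binom nk\sum_{\substack{\lambda\vdash k\\ \lambda_s\geq N+s}}d_\lambda^2 .
\]

\begin{theorem}\label{thm:det}
Exactly $e_{N,s}(n)$ of the invariant factors of $\Gamma_n$ over $\C[Q]$ are divisible by $(Q-N^2)^s$.
In particular, the radical of $W_n^{N^2}$ has dimension $e_{N,1}(n)$.
Furthermore,
\[
 \det\Gamma_n=Q^{m_0(n)}\prod_{N=1}^{n-1}(Q-N^2)^{m_N(n)},
\]
where
\[
 m_N(n)=\sum_{s\geq1}e_{N,s}(n)\quad(N\geq1),\qquad
 m_0(n)=\sum_{\sigma\in\Der_n}\bigl(n-c(\sigma)\bigr)-\sum_{N=1}^{n-1}m_N(n).
\]
\end{theorem}
\begin{proof}
Let $M_n$ be the Gramian of the $w_\sigma$.
By Lemma~\ref{lem:solid}, it is congruent by a unitriangular integer matrix to the block sum of $\binom nk$ copies of $\Gamma_k$ for $0\leq k\leq n$.
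With $Q=t^2$ and $D=\operatorname{diag}(t^{-c(\sigma)})$, the same lemma gives
\begin{equation}\label{eq:M}
 M_n=t^nD\,\Omega_n(t)\,D.
\end{equation}

In the local ring of $\C[t]$ at $t=-N$, the element $t$ is a unit and $Q-N^2$ is a uniformizer.
The order of $p_\lambda$ there is the number of boxes of $\lambda$ of the form $(i,i+N)$, which is at least $s$ exactly when $\lambda_s\geq N+s$.
Hence the number of invariant factors of $M_n$ divisible by $(Q-N^2)^s$ is the sum of $d_\lambda^2$ over those $\lambda\vdash n$.
This count is additive over block sums, so binomial inversion proves the first claim.

By \eqref{eq:M}, the polynomial $\det M_n=\prod_k(\det\Gamma_k)^{\binom nk}$ is monic in $Q$, has degree $\sum_{\sigma\in\Sy_n}(n-c(\sigma))$, and has all of its roots among $0,1^2,\dots,(n-1)^2$.
The quantity $n-c(\sigma)$ is unchanged when fixed points are removed.
By induction, $\det\Gamma_n$ is monic of degree $\sum_{\sigma\in\Der_n}(n-c(\sigma))$.
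The first claim gives the multiplicities of its nonzero roots, and the degree gives the multiplicity of $0$.
\end{proof}

Table~\ref{tab:exponents} lists the first exponents.
The rows with $n\leq6$ agree with \cite[Table~3]{MM}.

\begin{table}[htb]
\centering
\caption{The multiplicity $m_N(n)$ of $Q=N^2$ as a root of $\det\Gamma_n$.}
\label{tab:exponents}
\begin{tabular}{rrrrrrrr}
\toprule
$n$&$Q=0$&$1$&$4$&$9$&$16$&$25$&$36$\\
\midrule
2&0&1\\
3&1&2&1\\
4&8&9&6&1\\
5&61&44&38&12&1\\
6&484&290&250&120&20&1\\
7&4166&2316&1818&1152&297&30&1\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Generating relations}

\begin{definition}
Let
\[
 r_0=v_{(12)(34)}+v_{(13)(24)}+v_{(14)(23)}+v_{(1234)},\qquad
 r_N=\sum_{\sigma\in\Der_{N+1}}(-N)^{c(\sigma)-1}v_\sigma\quad(N\geq1).
\]
\end{definition}

\begin{theorem}\label{thm:generators}
For every integer $N\geq0$, the local relations at $Q=N^2$ are exactly the consequences of $r_N$.
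At $Q=0$, the noncrossing derangements give a basis of $W_n^0$ modulo its radical.
\end{theorem}
\begin{proof}
Suppose first that $N\geq1$, and specialize to $Q=N^2$.
Identify $\widehat W_n$ with $\C[\Sy_n]$ by sending $\sigma$ to $\widetilde w_\sigma=N^{c(\sigma)}w_\sigma$.
The Gramian becomes $N^n\Omega_n(N)$.
Its radical is the sum of the blocks with $p_\lambda(N)=0$, that is, those for which $\lambda$ has more than $N$ rows.
For $n\leq N$ the radical is zero.
For $n>N$, the branching rule shows that these are the representations whose restriction to $\Sy_{N+1}$ contains the sign representation.
The radical is therefore the two-sided ideal generated by
\[
 A=\sum_{\sigma\in\Sy_{N+1}}\sgn(\sigma)\,\widetilde w_\sigma .
\]

Take $n=N+1$.
Each component of $A$ in a summand $W_I$ lies in the radical of that summand, so it vanishes if $\abs I\leq N$.
Hence
\[
 A=\sum_{\sigma\in\Der_{N+1}}\sgn(\sigma)N^{c(\sigma)}v_\sigma=(-1)^NN\,r_N,
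\]
and $r_N$ is a local relation.
Adding fixed points to $\sigma$ does not change $w_\sigma$, so $A$ is a nonzero multiple of $r_N$ for larger $n$ as well.

Let $J\subset\widehat W_n$ be the direct sum of the spaces of consequences of $r_N$ in the $W_I$.
It contains $A$ and lies in the radical, so it remains to show that $J$ is a two-sided ideal.
For $i\neq j$, define an operation on graphs with legs $I\subset[n]$ as follows.
Add two vertices $y_i,y_j$ joined by a solid edge $e$.
Attach leg $i$ to $y_i$ if it is present, and give $y_i$ a new solid leg labeled $i$.
Do the same for $j$.
Choose the rotations so that $e$ comes immediately before each new leg.
This operation is a sum of gluings, so it preserves $J$.

Apply the operation to $w_\sigma$ and contract the two solid edges that used to be legs.
The result is $w_\sigma$ with an extra solid edge $e$, whose ends lie immediately before $i$ and $j$.
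If $i$ and $j$ are in different cycles, contracting $e$ merges those cycles and gives $w_{(ij)\sigma}$.
If they are in the same cycle, contracting $e$ splits it and gives $N^2w_{(ij)\sigma}$.
In both cases $\widetilde w_\sigma$ is sent to $N\widetilde w_{(ij)\sigma}$.
Placing $e$ immediately after the new legs instead sends $\widetilde w_\sigma$ to $N\widetilde w_{\sigma(ij)}$.
Thus $J$ is a two-sided ideal.

Now let $Q=0$, where $S=F$ and rotations do not affect the pairing.
A circle evaluates to $-1$, a figure-eight to $1$, and the graph with two vertices and four parallel edges to $-3$.
So $r_0$ pairs with a matching to give $1-1-1+1=0$, and with a $4$-valent vertex to give $1+1+1-3=0$.
Hence $r_0$ is a local relation.

Draw a virtual graph with $n$ legs in a disk, using virtual crossings.
Modulo consequences of $r_0$, each virtual crossing $v_{(13)(24)}$ can be replaced by minus the sum of three crossingless diagrams.
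By Lemma~\ref{lem:planar}, $W_n^0$ is then spanned by $P_n$ and the consequences of $r_0$.
By the same lemma, $P_n$ meets the radical only in $0$.
This proves both claims at $Q=0$.
\end{proof}

We can now prove \cite[Conjecture~6.27]{MM}.

\begin{corollary}\label{cor:conjecture}
The pairing on $W_n^Q$ is degenerate if and only if $Q\in\{1^2,2^2,\dots,(n-1)^2\}$, or $Q=0$ and $n\geq3$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:det} rules out all other nonzero values.
Let $1\leq N\leq n-1$.
If $n=N+1$, then $r_N$ is a nonzero local relation.
Otherwise, attach the last leg of $r_N$ to a new vertex carrying $n-N$ legs, and apply (R1) to the resulting internal edge.
Terms with a single vertex arise only by contraction from those $\sigma$ with $c(\sigma)=1$, and distinct $\sigma$ give distinct $n$-cycles.
So this consequence of $r_N$ is nonzero.

At $Q=0$, Theorem~\ref{thm:generators} shows that the pairing is degenerate exactly when some derangement fails to be noncrossing.
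There is no such derangement for $n\leq2$, and for $n\geq 3$ the decreasing cycle $(n\,\cdots\,2\,1)$ is one.
\end{proof}

\begin{example}
Let $p(\mu)$ be the average of the $v_\sigma$ of cycle type $\mu$.
Then
\[
 \tfrac1{6}r_3=p(4)-\tfrac32p(2,2),\qquad
 \tfrac1{120}r_5=p(6)-\tfrac{15}4p(4,2)-\tfrac53p(3,3)+\tfrac{25}8p(2,2,2).
\]
These are the relations at $Q=9$ and $Q=25$ in \cite[Table~2]{MM}.
In general, if vertices are read as suitably normalized traces, then $r_N$ for $N\geq1$ is the fundamental trace identity of \cite{Procesi,Razmyslov} restricted to traceless $N\times N$ matrices.
\end{example}

\begin{remark}
At $Q=0$ we have found the radical and the order of vanishing of the determinant.
We have not found the power of $Q$ in each individual invariant factor.
\end{remark}

\subsection{The Bollob\'as-Riordan polynomial}
\label{sec:BR}
The squares are one slice of a larger exceptional set.
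Consider the following normalized specialization of the Bollob\'as-Riordan polynomial \cite{BR}:
\[
 Z_G(Q,x)=\sum_{T\subset E(G)}(-1)^{\abs T}Q^{b_1(G-T)-2g(G-T)}x^{g(G-T)} .
\]
It is $F_G$ when $x=Q^2$ and $S_G$ when $x=Q$.
It satisfies the planar relations, since contracting a non-loop edge preserves $b_1$ and $g$, and adding a trivial loop raises $b_1$ by one and preserves $g$.
For complex $Q$ and $x$, let $\rho_n$ be the rank of the pairing $(G,H)\mapsto Z_{G\cup\overline H}(Q,x)$ on the span of all virtual graphs with $n$ legs.
Write $(k)_m=k(k-1)\cdots(k-m+1)$.

\begin{theorem}\label{thm:BR}
Let $Q$ and $x$ be nonzero, and put $k=x/Q$ and $t=Q/\sqrt x$. Then
\[
 \sum_{n\geq0}\rho_n\frac{z^n}{n!}=e^{-z}\sum_{\substack{m\geq0\\(k)_m\neq0}}\frac{h_t(z)^m}{m!},
 \qquad\text{where}\quad
 h_t(z)=\sum_{n\geq1}\frac{z^n}{n!}\sum_{\substack{\lambda\vdash n\\p_\lambda(t)\neq0}}d_\lambda^2 .
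\]
This differs from the generic series $\exp(z^2/(1-z))$ if and only if $x/Q$ is a positive integer or $Q^2/x$ is the square of an integer.
\end{theorem}
\begin{proof}
As before, take the orthogonal sum over all sets of legs $I\subset[n]$, which has rank $\sum_i\binom ni\rho_i$.
Modulo (R2) it is spanned by graphs with $n$ legs in which every edge is solid.
Indeed, an ordinary edge is a solid edge minus a deleted one, and a missing leg is a solid leg ending at a vertex of degree $1$.
By M\"obius inversion and \eqref{eq:euler}, two such graphs with union $K=G\cup\overline H$ pair to
\[
 Q^{b_1(K)-2g(K)}x^{g(K)}=k^{b_0(K)}\,t^{b_0(\partial K)}\,(\sqrt x)^{\abs{E(K)}-\abs{V(K)}}.
\]

The components of $G$ determine a partition $\pi$ of $[n]$.
The order in which the legs are attached to the boundary circles of the rest of $G$ determines a permutation $\sigma$ preserving each block of $\pi$.
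Every such pair $(\pi,\sigma)$ occurs.
After rescaling rows and columns by nonzero numbers, the pairing of $(\pi,\sigma)$ with $(\pi',\tau)$ is
\[
 k^{\abs{\pi\vee\pi'}}\,t^{c(\sigma\tau^{-1})}=\sum_{\kappa\geq\pi,\pi'}(k)_{\abs\kappa}\,t^{c(\sigma\tau^{-1})},
\]
where $\abs\kappa$ is the number of blocks and the sum is over common coarsenings.
As in Lindstr\"om's factorization \cite{Lindstrom}, this form is the pullback of a block diagonal form under the unitriangular map $(\pi,\sigma)\mapsto\sum_{\kappa\geq\pi}(\kappa,\sigma)$.
The block indexed by $\kappa$ is $(k)_{\abs\kappa}\bigotimes_{b\in\kappa}\Omega_{\abs b}(t)$.

The series $h_t$ records the ranks of the $\Omega_n(t)$.
So the exponential formula gives the sum over $m$, and binomial inversion gives the factor $e^{-z}$.
No term is omitted from either sum exactly when $k$ is not a positive integer and $t$ is not an integer, and in that case $h_t(z)=z/(1-z)$.
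\end{proof}

\section{Yamada polynomials}
\label{sec:yamada}

A \emph{virtual spatial graph} is a spatial graph diagram on a closed surface, up to the framed Reidemeister moves, sliding strands past vertices, and stable equivalence of the surface \cite[Section~2]{MM}.
Its \emph{virtual genus} is the least genus of a surface carrying one of its diagrams, and it is \emph{classical} if this is zero.
From now on,
\[
 Q=q+2+q^{-1}=q^{-1}(q+1)^2.
\]
The polynomials $R^F$ and $R^S$ extend $F$ and $S$ to diagrams with classical crossings by Yamada's rule
\begin{equation}\label{eq:skein}
 [G]=q[G_+]+q^{-1}[G_-]-[G_\times].
\end{equation}
Here $G_\pm$ are the two smoothings of a crossing, and $G_\times$ has a $4$-valent vertex in its place.

\subsection{The universal extension}
\label{sec:universal}

\begin{definition}
Let $x_1,x_2,\dots$ be variables with $\deg x_g=g$, and let $x_0=1$.
For a virtual graph $G$, define
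\[
 U_G=\sum_{T\subset E(G)}(-1)^{\abs T}u(G-T),\qquad u(H)=Q^{b_1(H)-2g(H)}\prod_{H'}x_{g(H')},
\]
where $H'$ runs over the components of $H$.
Extend $U$ to diagrams with crossings by \eqref{eq:skein}.
\end{definition}

Substituting $x_g=Q^{2g}$ gives $R^F$, and substituting $x_g=Q^g$ gives $R^S$.

\begin{proposition}\label{prop:universal}
The polynomial $U_G\in\Z[q^{\pm1}][x_1,x_2,\dots]$ is an invariant of virtual spatial graphs with the following properties.
\begin{enumerate}
\item The virtual genus of $G$ is at least $\deg U_G$, with equality if $G$ is a bridgeless virtual graph.
\item Every invariant that takes values in a $\Z[q^{\pm1}]$-module and satisfies \eqref{eq:skein} and the planar relations is a $\Z[q^{\pm1}]$-linear function of $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
The weight $u$ is unchanged by contracting a non-loop edge or erasing an isolated vertex, and a trivial loop multiplies it by $Q$.
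So $U$ satisfies the planar relations.
It depends only on a neighborhood of the diagram, so it is unaffected by stable equivalence.
Each remaining move takes place in a disk, and by Lemma~\ref{lem:planar} its two sides reduce to elements of $P_n\otimes\Z[q^{\pm1}]$.
By the invariance of the classical Yamada polynomial \cite{Yamada}, their difference pairs to zero with all of $P_n$.
The Gram determinant of $P_n$ is a nonzero polynomial, so the difference is zero.

If a diagram lies on $\Sigma$, then every graph in the expansion of $U_G$ embeds in $\Sigma$ and has total genus at most $g(\Sigma)$.
This gives the bound in (1).
If $G$ is a bridgeless virtual graph, then $b_1(G-T)<b_1(G)$ for $T\neq\emptyset$.
The monomial $u(H)$ determines $b_1(H)$, so $u(G)$ does not cancel and $\deg U_G=g(G)$.

For (2), let $Y$ be such an invariant, and let $\widehat Y(H)=\sum_TY(H-T)$ for a virtual graph $H$.
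Then $\widehat Y$ is unchanged by contracting a non-loop edge or erasing an isolated vertex, and a trivial loop multiplies it by $Q$.
It is also unchanged by sliding a half-edge along an adjacent edge, since a slide is an inverse contraction followed by a contraction.
Contract a spanning forest of $H$.
As in the classification of surfaces, slides take each component $H'$ to the standard bouquet $B_{g(H')}$ of $g(H')$ interlaced pairs of loops, together with $b_1(H')-2g(H')$ trivial loops.
Hence $\widehat Y(H)=\ell(u(H))$, where $\ell$ is the linear map with $\ell(\prod_i x_{g_i})=\widehat Y(\coprod_i B_{g_i})$.
M\"obius inversion and \eqref{eq:skein} give $Y=\ell\circ U$.
\end{proof}

If $R^F_G\neq R^S_G$, then $\deg U_G>0$.
The next example shows that the test $\deg U_G>0$ is strictly stronger.

\begin{example}\label{ex:strict}
Let $L$ be the virtual link with two components and one classical crossing between them. Then
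\[
 U_{B_1}=x_1-2Q+1,\qquad U_L=(Q-2)(Q-1)-U_{B_1}=Q^2-Q+1-x_1.
\]
The disjoint union $B_1\amalg L$ has $R^F=R^S=-(Q-1)^3$, but $U$ has degree $2$ and shows that its virtual genus is $2$.

Two copies of $B_1$ joined by a bridge have $U=x_2-x_1^2$ by (R1), so this graph also has virtual genus $2$.
Its polynomial vanishes under every substitution $x_g=x^g$.
Thus recording only the total genus, or the total number of boundary circles as in \cite{DJK}, loses information.
\end{example}

\begin{remark}\label{rem:limit}
No invariant as in Proposition~\ref{prop:universal}(2) characterizes classicality.
In \cite[Example~8.6]{MM} there is a knot of virtual genus $1$ with $R^F=R^S=Q-1$.
Its universal polynomial has the form $a_0+a_1x_1$, and the two specializations force $a_1=0$.
So it has the same universal polynomial as the unknot.
\end{remark}

\subsection{Intersection numbers}
\label{sec:intersection}
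By Remark~\ref{rem:limit}, a converse to the criterion of \cite{MM} can hold only up to some coarser equivalence.
In this section we prove one by expanding at $q=-1$, where $R^F$ and $R^S$ are known to agree \cite[Theorem~8.15]{MM}.

A diagram on $\Sigma$ gives a map from the underlying graph of $G$ to $\Sigma$.
Let $\omega=\omega_G$ be the pullback of the intersection form to $H_1(G;\Z)$.
It is an invariant, and it vanishes if $G$ is classical.
In this section, edges, components, bridges, and Betti numbers all refer to the underlying graph, in which crossings are not vertices.

\begin{definition}
Let $H$ be a graph mapped to $\Sigma$.
If $b_1(H)=2$, choose a basis $\gamma,\gamma'$ of $H_1(H;\Z)$ and put $\omega(H)^2=\omega(\gamma,\gamma')^2$, which does not depend on the choice.
Let $\psi(H)=\omega(H)^2$ if one component of $H$ carries all of its homology, and let $\psi(H)=-\omega(H)^2$ otherwise.
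If $b_1(H)\neq2$, let $\psi(H)=0$.
For a virtual spatial graph $G$, define
\[
 \Psi(G)=\sum_{T\subset E(G)}(-1)^{\abs T}\psi(G-T).
\]
\end{definition}

Pendant edges and isolated vertices do not affect $\psi$, so $\Psi$ is unchanged by edge subdivision.

\begin{lemma}\label{lem:four}
At every crossing, $\Psi(G)+\Psi(G_+)+\Psi(G_-)+\Psi(G_\times)=0$.
\end{lemma}
\begin{proof}
Place vertices $1,2,3,4$, called terminals, where the diagram meets the boundary of a small disk around the crossing.
Fix a spanning subgraph $K$ of the part outside the disk.
For a partition $p$ of the terminals, let $[p]$ be the value of $\psi$ on the graph obtained from $K$ by joining the terminals of each block with a tree mapped into the disk.
We omit singleton blocks from the notation.

Sum over the edges inside the disk.
Two strands $ab$ and $cd$ contribute $[ab|cd]-[ab]-[cd]+[\emptyset]$, and the $4$-valent vertex contributes $[1234]-\sum[abc]+\sum[ab]-3[\emptyset]$.
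It therefore suffices to show that
\begin{equation}\label{eq:four}
 [12|34]+[13|24]+[14|23]+[1234]=[123]+[124]+[134]+[234].
\end{equation}
Choose a base point in each component of $K$, and a path $a_i$ to terminal $i$ from the base point of its component.
If $i$ and $j$ are in the same component, then $a_i-a_j$ closes up in the disk to a class in $H_1(\Sigma)$.
Equation \eqref{eq:four} is symmetric in the terminals, so there are five cases, according to how the components of $K$ partition them.

\emph{Case $1|2|3|4$.}
No new cycles are created.
All eight terms are equal unless $b_1(K)=2$ and the two cycles lie in the components of two different terminals, say $1$ and $2$.
In that event the terms have the same absolute value, and on each side two of them join $1$ to $2$ and two do not.

\emph{Case $12|3|4$.}
The terms $[13|24]$, $[14|23]$, $[134]$, and $[234]$ connect all the terminals without creating a cycle, so they are equal.
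The other four terms each create the single cycle $a_1-a_2$.
They are equal unless $b_1(K)=1$ and the cycle of $K$ lies in the component of $3$ or of $4$, say $3$.
In that event $[12|34]=[124]$ and $[1234]=[123]$.

\emph{Case $123|4$.}
The terms $[1234]$ and $[123]$ create the same two cycles within one component, so they are equal.
For $\{a,b,c\}=\{1,2,3\}$, the terms $[ab|c4]$ and $[ab4]$ create the same cycle and connect all the terminals, so they are equal too.

\emph{Case $12|34$.}
Put $\alpha=a_1-a_2$ and $\beta=a_3-a_4$.
The terms $[12|34]$ and $[1234]$ both create $\alpha$ and $\beta$, in different components and in the same component respectively, so they sum to zero.
The other six terms connect all the terminals and create one cycle each, so they vanish unless $b_1(K)=1$.
If $\gamma$ generates $H_1(K)$, then \eqref{eq:four} is the identity
\[
 \omega(\alpha-\beta,\gamma)^2+\omega(\alpha+\beta,\gamma)^2=2\omega(\alpha,\gamma)^2+2\omega(\beta,\gamma)^2.
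\]

\emph{Case $1234$.}
The term $[1234]$ creates three cycles and vanishes.
The others create two cycles each, so they vanish unless $b_1(K)=0$.
Put $\alpha_i=a_i-a_4$, and let $X=\omega(\alpha_2,\alpha_3)$, $Y=\omega(\alpha_3,\alpha_1)$, and $Z=\omega(\alpha_1,\alpha_2)$.
Then \eqref{eq:four} is the identity
\[
 (X+Y)^2+(X+Z)^2+(Y+Z)^2=(X+Y+Z)^2+Z^2+Y^2+X^2.\qedhere
\]
\end{proof}

Let $a_G(q)\in\Z[q^{\pm1}]$ be the coefficient of the monomial $x_1$ in $U_G$.

\begin{theorem}\label{thm:expansion}
For every virtual spatial graph $G$, the difference $R^S_G-R^F_G$ is divisible by $Q$, and
\[
 \left.\frac{R^S_G(q)-R^F_G(q)}{Q}\right|_{q=-1}=a_G(-1)=\Psi(G).
\]
\end{theorem}
\begin{proof}
A monomial of degree $d$ in the $x_g$ contributes $Q^d-Q^{2d}$ to the difference, so
\begin{equation}\label{eq:mod}
 R^S_G-R^F_G\equiv Q\,a_G(q)\pmod{Q^2}.
\end{equation}
This gives the divisibility and the first equality.

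By Lemma~\ref{lem:four}, both $a_G(-1)$ and $\Psi(G)$ satisfy \eqref{eq:skein} at $q=-1$.
So for the second equality we may assume that $G$ has no crossings.
Let $H$ be a spanning subgraph of $G$.
At $Q=0$, the coefficient of $x_1$ in $u(H)$ is $1$ if $b_1(H)=2$ and $g(H)=1$, and it is $0$ otherwise.
In the first situation, one component of $H$ thickens to a once-punctured torus and the others are trees, so $\psi(H)=1$.
Otherwise $b_1(H)\neq2$ or $g(H)=0$, so $\psi(H)=0$.
\end{proof}

Call a subgraph a \emph{core} if it is a subdivided theta graph, a subdivided figure-eight, or a pair of disjoint cycles.
Recall that the \emph{forbidden moves} pass a strand over or under a virtual crossing, and that move~I adds or removes a kink.

\begin{theorem}\label{thm:converse}
Let $G$ be a virtual spatial graph whose underlying graph is connected and bridgeless.
There are positive integers $m_C$, depending only on the underlying graph, such that
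\begin{equation}\label{eq:squares}
 \left.\frac{R^S_G(q)-R^F_G(q)}{Q}\right|_{q=-1}=(-1)^{b_1(G)}\sum_{\text{cores }C}m_C\,\omega(C)^2.
\end{equation}
If $G$ is a virtual link, the same formula holds with every $m_C=-1$.
In both cases, the following are equivalent:
\begin{enumerate}
\item $R^F_G\equiv R^S_G\pmod{(q+1)^3}$.
\item $\omega_G=0$.
\item $G$ is equivalent to a classical spatial graph when crossing changes, move~I, and the forbidden moves are allowed.
\end{enumerate}
For an arbitrary virtual spatial graph, \textup{(2)} and \textup{(3)} are each equivalent to \textup{(1)} holding for all subgraphs.
\end{theorem}
\begin{proof}
A spanning subgraph $H$ with $b_1(H)=2$ contains exactly one core $C$, the union of its cycles.
Let $G/C$ be the abstract graph in which each component of $C$ is collapsed to a vertex.
The subgraphs $H$ with core $C$ correspond to the acyclic edge sets of $G/C$, and the sum of $(-1)^{\abs T}$ over these is $F_{G/C}(0)$.
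So a connected core contributes $F_{G/C}(0)\,\omega(C)^2$ to $\Psi(G)$.

If $C$ is disconnected, let $G_C$ be obtained from $G/C$ by identifying the two collapsed vertices.
The subgraphs $H$ that keep the two cycles in different components correspond to the acyclic edge sets of $G_C$.
So $C$ contributes
\[
 \bigl(F_{G/C}(0)-2F_{G_C}(0)\bigr)\,\omega(C)^2 .
\]

Suppose that $G$ is connected and bridgeless.
Then $G/C$ and $G_C$ are bridgeless, with first Betti numbers $b_1(G)-2$ and $b_1(G)-1$.
Every bridgeless graph $K$ satisfies $(-1)^{b_1(K)}F_K(0)>0$; see the proof of \cite[Lemma~6.23]{MM}.
Theorem~\ref{thm:expansion} now gives \eqref{eq:squares}, with
\[
 m_C=\abs{F_{G/C}(0)}\qquad\text{or}\qquad m_C=\abs{F_{G/C}(0)}+2\abs{F_{G_C}(0)}
\]
according to whether $C$ is connected or not.
For a link, give each component one vertex and one edge, and read the formula off from the definition of $\Psi$.

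The fundamental cycles of a spanning forest are a basis of $H_1(G;\Z)$, and the union of any two is a core.
Hence $\omega_G=0$ exactly when $\omega(C)^2=0$ for all cores.
With \eqref{eq:squares}, this proves that (1) and (2) are equivalent.
For arbitrary $G$, condition (2) makes $\Psi$ vanish on every subgraph, which gives (1) for every subgraph.
Conversely, (1) for the cores gives (2), since each core is a link or is connected and bridgeless.

It remains to compare (2) and (3), for arbitrary $G$.
Let $G'$ be the underlying ribbon graph, with its edges oriented and with cellular cochain groups $C^0$ and $C^1$.
Assign $e\wedge f$ to a crossing of edges $e$ and $f$, ordered so that their directions form a positive basis.
The sum over all crossings is a class
\[
 \overline{\mathfrak o}(G)\in\Lambda^2C^1/(\delta C^0\wedge C^1)=\Lambda^2H^1(G';\Z).
\]
By \cite[Lemma~8.11]{MM}, for fixed $G'$ this class is a complete invariant up to the moves in (3).
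Two cycles in general position on the thickening of $G'$ meet in $\Sigma$ at their intersections on that thickening, and in addition at the crossings.
Therefore $\omega_G=\omega_{G'}+\overline{\mathfrak o}(G)$.
It follows that the moves in (3) preserve $\omega_G$, so (3) implies (2).
Conversely, choose any classical spatial graph $G_0$ with ribbon graph $G'$.
If $\omega_G=0$, then $\overline{\mathfrak o}(G)=-\omega_{G'}=\overline{\mathfrak o}(G_0)$, which gives (3).
\end{proof}

\begin{example}
A theta graph has $\Psi=\omega(G)^2$, and a handcuff graph has $\Psi=2\omega(G)^2$.
The polynomials listed in \cite[Section~8.1]{MM} for a theta graph and a handcuff graph give the values $4=2^2$ and $8=2\cdot2^2$, which have the required forms.
The graph $B_1\amalg L$ of Example~\ref{ex:strict} has $\omega\neq0$ and $R^F=R^S$, and so does the graph with a bridge in that example.
Thus neither connectedness nor bridgelessness can simply be dropped from the equivalence of (1) and (2).
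\end{example}

For a knot the form $\omega$ is always zero, but we can compute the next term.
For a crossing $c$, let $\operatorname{ind}(c)$ be the intersection number of the two components of its oriented smoothing, defined up to sign.
Let $\varepsilon_c=\pm1$ according to whether that smoothing is $G_+$ or $G_-$.

\begin{corollary}
If $K$ is a virtual knot, then
\[
 R^S_K-R^F_K\equiv(q+1)^3\sum_c\varepsilon_c\operatorname{ind}(c)^2\pmod{(q+1)^4}.
\]
In particular, $R^F_K\neq R^S_K$ if all crossings of some diagram have the same sign and one of them has nonzero index.
\end{corollary}
\begin{proof}
Switching every crossing replaces $a_K(q)$ by $a_K(q^{-1})$.
Switch them one at a time.
By \eqref{eq:skein}, the switch at $c$ subtracts $\varepsilon_c(q-q^{-1})(a_{L_c}-a_{K_c})$, where $L_c$ is the oriented smoothing and $K_c$ is the other smoothing.
Since $L_c$ is a two-component link and $K_c$ is a knot, Theorem~\ref{thm:expansion} gives $a_{L_c}(-1)=-\operatorname{ind}(c)^2$ and $a_{K_c}(-1)=0$.
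These values do not depend on which crossings have already been switched.
Therefore
\[
 a_K'(-1)=\lim_{q\to-1}\frac{a_K(q)-a_K(q^{-1})}{q-q^{-1}}=-\sum_c\varepsilon_c\operatorname{ind}(c)^2 .
\]
Since $a_K(-1)=0$ and $Q=q^{-1}(q+1)^2$, the result follows from \eqref{eq:mod}.
\end{proof}

Up to the sign convention, the sum in the corollary is the second moment of the coefficients of Kauffman's affine index polynomial \cite{Kauffman}.

\end{document}
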